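\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{parraf}[thm]{}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{thm}

\newcommand{\BA}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\FU}{\mathfrak U}
\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}
\newcommand{\FZ}{\mathfrak Z}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\HC}{\widehat{C}}
\newcommand{\HS}{\widehat{S}}
\newcommand{\sfn}{\mathsf{NFS}}
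\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}

\begin{document}

\title{First order local study of smooth formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local structure theorem of Alonso, Jerem\'{\i}as
and P\'erez: near any point, a smooth morphism of locally noetherian formal
schemes, adic or not, is the composite of a completion morphism and an
\emph{adic} smooth morphism. The proof works modulo the square of an ideal of
definition. A single square zero lifting shows that, to this order, a smooth
formal scheme locally agrees with a completion of a smooth scheme, and agreement
to this order forces an isomorphism. Apart from the definitions, we use only
Taylor's formula, Nakayama's lemma and the elementary properties of adic
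completion. The same construction gives the structure theorems for \'etale and
unramified morphisms. As a complement, we show that for affine formal schemes
the factorization of a smooth morphism exists globally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note is about the local form of smooth morphisms between locally noetherian
formal schemes. That form is known, and our aim is to reach it by a much shorter
path. We first recall the result and the way in which it has been proved so far.

\subsection*{Motivation and context}

Completing a smooth scheme along a closed subscheme preserves the infinitesimal
lifting property, however singular the subscheme may be. The completion is
usually not adic over the base, but it is of \emph{pseudo finite type}, a
condition due to Alonso, Jerem\'{\i}as and Lipman \cite{AJL} and to Yekutieli
\cite{Ye}. The main theorem of the memoir \cite{AJP1} by Alonso, Jerem\'{\i}as
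and P\'erez is the converse, over any locally noetherian formal base. If
$f\colon\FX\to\FY$ is smooth at $x$, its restriction to some open neighborhood
$\FU$ of $x$ is a composite
\[
\FU \xto{\kappa} \FX' \xto{f'} \FY
\]
of a completion morphism $\kappa$ and an adic smooth morphism $f'$. There are
companion theorems for \'etale and unramified morphisms
\cite[Chapter~3, \S5]{AJP1}.

The only proof we know of is that of \cite{AJP1}, whose plan is kept in the
published version \cite{AJP2}. It has four stages.
\begin{enumerate}
\item The theory of the completed module of differentials (coherence,
fundamental exact sequences, local freeness) provides an \'etale map from a
neighborhood of $x$ to a formal affine space; see also \cite[\S1]{Ye}.
\item The underlying map of ordinary schemes is unramified, so it is locally a
closed immersion into an \'etale scheme. This is \cite[(18.4.7)]{EGA4}, which
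rests on Zariski's Main Theorem.
\item That \'etale scheme is lifted to a formal scheme by the topological
invariance of \'etale morphisms \cite[(18.1.2)]{EGA4}.
\item The resulting map is recognized as a completion through characterizations
of unramified morphisms, pseudo closed immersions and completion morphisms.
\end{enumerate}

The proof below needs none of these results. It writes down equations for $\FX'$
directly. Let $\FX=\spf(A)$ and $\FY=\spf(B)$, and let $J\subset A$ be an ideal
of definition. The $B$-algebra $A/J^2$ is finitely generated, say
$A/J^2=P/\fb$ with $P$ a polynomial ring. Take a maximal family
$h_1,\dots,h_r\in\fb$ whose gradients at $x$ are linearly independent. These
polynomials define a $B$-scheme that is smooth near $x$. They need not vanish on
$\FX$. However, one application of the lifting property shows that this scheme
and $\FX$ contain the same first infinitesimal neighborhood of $\spec(A/J)$
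near $x$. Lifting this identification in both directions shows that $\FX$ is,
near $x$, a completion of the scheme.

The techniques are classical. Proposition~\ref{gradient}(1) adapts the usual
splitting of the conormal sequence, \emph{cf.}\
\cite[(\textbf{0}.20.5.12), (\textbf{0}.22.6.1)]{EGA4}. For $J=0$,
Lemma~\ref{newton} and Section~\ref{sec3} reduce to the familiar comparison of
formal and standard smoothness, of which Johnson \cite{Jo} gives an elementary
account. The presentation in \ref{setup} is that of \cite[Lemma~1.1]{Ye}.
Lemma~\ref{lift} is standard, and Proposition~\ref{rigid} is modeled on the
uniqueness of hulls \cite[Proposition~2.9]{Sch} and of smooth liftings
\cite[Expos\'e~III, \S4]{SGA1}. A related comparison of two smooth formal
embeddings, made with differentials, is in \cite[\S2]{Ye}. Our contribution is
the observation that the splitting argument can be run on the ideal of $A/J^2$,
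although this algebra is in general not smooth, and that together with the
uniqueness argument it proves the whole theorem.

\subsection*{Description of contents}

Section~\ref{sec1} fixes the definitions. In Section~\ref{sec2} we show that a
smooth affine formal scheme is determined by its first infinitesimal
neighborhood, and in Section~\ref{sec3} we choose the equations $h_i$.
Section~\ref{sec4} deduces the structure theorems, under exactly the hypotheses
of \cite{AJP1}. The main one is Theorem~\ref{main}. Section~\ref{sec5} is a
complement on which nothing else depends. It removes the need to shrink an
affine $\FX$, and it is the only place where we quote results on smooth or
\'etale morphisms of schemes.

\subsection*{On terminology}

We follow \cite{AJP1}. In particular the words \emph{smooth}, \emph{unramified}
and \emph{\'etale} do not imply \emph{adic}. An $I$-adic ring is always
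complete and separated. The category of locally noetherian formal schemes is
denoted by $\sfn$.

\section{The infinitesimal lifting conditions}\label{sec1}

Here we state the definitions, translate them into the language of rings, and
recall the basic example of a smooth algebra.

\begin{parraf}\label{basic}
If $I$ is an ideal of a noetherian ring $S$, the $I$-adic completion $\HS$ is a
noetherian $I\HS$-adic ring, and
\begin{equation}\label{quot}
\HS/I^m\HS=S/I^m\qquad\text{for all } m
\end{equation}
\cite[Chapter~10]{AM}. Morphisms of affine formal schemes correspond to
continuous ring homomorphisms. If $S$ is $I$-adic and $g\in S$, the open subset
$\fD(g)\subset\spf(S)$ is the formal spectrum of the $IS_g$-adic completion
$S_{\{g\}}$ of $S_g$ \cite[(10.2.2), (10.1.4)]{EGA1}.
\end{parraf}

\begin{defn}\label{defs}
Let $f\colon\FX\to\FY$ be in $\sfn$. A choice of ideals of definition
$\CJ\subset\CO_\FX$ and $\CK\subset\CO_\FY$ with $f^*(\CK)\CO_\FX\subset\CJ$
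gives morphisms of schemes
$f_m\colon(\FX,\CO_\FX/\CJ^{m+1})\to(\FY,\CO_\FY/\CK^{m+1})$.
\begin{enumerate}
\item We call $f$ \emph{adic} if $f^*(\CK)\CO_\FX=\CJ$ for some choice, of
\emph{pseudo finite type} if $f_0$ is of finite type for some choice, and a
\emph{pseudo closed immersion} if, for some choice, every $f_m$ is a closed
immersion.
\item We call $f$ \emph{smooth} (\emph{unramified}, \emph{\'etale}) if it is of
pseudo finite type and has the following lifting property. Whenever $Z$ is an
affine scheme over $\FY$ and $Z'\subset Z$ is defined by a square zero ideal,
each $\FY$-morphism $Z'\to\FX$ has at least one (at most one, exactly one)
extension to a $\FY$-morphism $Z\to\FX$. Such a condition holds \emph{at} a
point if it holds on an open neighborhood of that point.
\item If $\FZ\subset\FY$ is the closed formal subscheme defined by a coherent
ideal $\CI$, put $\FY_{/\FZ}=(\FZ,\varprojlim_m\CO_\FY/(\CK+\CI)^m)$. We call $f$
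a \emph{completion morphism} if $\FX$ is $\FY$-isomorphic to some $\FY_{/\FZ}$.
\end{enumerate}
Since $Z$ and $Z'$ have the same points, the lifting properties are inherited
by open subsets of $\FX$. For the same reason they are unaffected when $\FY$ is
replaced by an open subset containing $f(\FX)$.
\end{defn}

\begin{parraf}\label{rings}
Let $S$ be a $B$-algebra and $I\subset S$ an ideal. As in \cite[\S28]{Ma}, we
say that $S$ is \emph{$I$-smooth} (\emph{$I$-unramified}, \emph{$I$-\'etale})
over $B$ if, for every $B$-algebra $R$ and every square zero ideal
$L\subset R$, each $B$-homomorphism $S\to R/L$ that kills a power of $I$ has at
least one (at most one, exactly one) lifting to a $B$-homomorphism $S\to R$.

A lifting also kills a power of $I$, so these conditions involve only the
quotients $S/I^m$. By \eqref{quot}, if $S$ is noetherian and $0$-smooth
($0$-\'etale), then for \emph{every} ideal $I$ its $I$-adic completion is
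$I\HS$-smooth ($I\HS$-\'etale).

Suppose that $B$ is $K$-adic, $S$ is $I$-adic and $KS\subset I$. Then $KR$ is
nilpotent in any lifting problem as above, so $\spec(R)$ is a scheme over
$\spf(B)$. The three conditions are therefore the lifting properties of
Definition~\ref{defs}(2) for $\spf(S)\to\spf(B)$.
\end{parraf}

\begin{parraf}
Let $P=B[T_1,\dots,T_n]$ and write $\partial_j=\partial/\partial T_j$. For $R$
and $L$ as above, $F\in P$, $t\in R^{\oplus n}$ and $\eps\in L^{\oplus n}$,
Taylor's formula reads
\begin{equation}\label{taylor}
F(t+\eps)=F(t)+\sum_{j=1}^n\partial_jF(t)\,\eps_j .
\end{equation}
\end{parraf}

\begin{lem}\label{newton}
Let $g,h_1,\dots,h_r\in P$ with $0\le r\le n$, and assume that
$\Delta=\det(\partial_jh_i)_{1\le i,j\le r}$ divides $g$. Then
$C=P_g/(h_1,\dots,h_r)$ is $0$-\'etale over $B[T_{r+1},\dots,T_n]$ and
$0$-smooth over $B$.
\end{lem}

\begin{proof}
Given a $B$-homomorphism $C\to R/L$, choose any $t\in R^{\oplus n}$ lifting the
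images of the $T_j$. Then $h_i(t)\in L$. Moreover $g(t)$ is a unit, and hence so
is $\Delta(t)$. The liftings $C\to R$ that send $T_j$ to $t_j$ for all $j>r$
correspond to the solutions $\eps=(\eps_1,\dots,\eps_r,0,\dots,0)$,
$\eps_j\in L$, of the equations $h_i(t+\eps)=0$. By \eqref{taylor} this is a
linear system with determinant $\Delta(t)$, so it has exactly one solution.
\end{proof}

\section{Lifting of isomorphisms}\label{sec2}

In this section we see that two smooth affine formal schemes that agree to first
order are isomorphic. All algebras and homomorphisms are over a fixed ring $B$.

\begin{lem}\label{lift}
Let $S$ be an $I$-smooth algebra and $S'$ an $I'$-adic algebra. Every
homomorphism $\theta\colon S\to S'/I'^2$ with $\theta(I)\subset I'/I'^2$ lifts
to a homomorphism $u\colon S\to S'$, and $u(I)\subset I'$.
\end{lem}

\begin{proof}
Start with $u_2=\theta$. A lifting $u_m\colon S\to S'/I'^m$ of $\theta$ sends
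$I$ into $I'/I'^m$, so it kills $I^m$. It therefore lifts across the square zero
ideal $I'^m/I'^{m+1}$ to some $u_{m+1}$. Take $u=\varprojlim u_m$.
\end{proof}

\begin{propo}\label{rigid}
Let $S$ be $I$-adic and $I$-smooth, and let $S'$ be $I'$-adic and $I'$-smooth.
Every isomorphism $\theta\colon S/I^2\to S'/I'^2$ that carries $I/I^2$ onto
$I'/I'^2$ lifts to an isomorphism $u\colon S\to S'$ with $u(I)=I'$.
\end{propo}

\begin{proof}
By Lemma~\ref{lift}, $\theta$ and $\theta^{-1}$ lift to $u\colon S\to S'$ and
$v\colon S'\to S$. We have $vu(a)\equiv a \bmod I^2$ for all $a\in S$, and hence
\[
vu(a_1\cdots a_m)\equiv a_1\cdots a_m \mod I^{m+1}
\qquad\text{for } a_1,\dots,a_m\in I .
\]
Thus $vu$ induces the identity on $I^m/I^{m+1}$ for all $m\ge0$. It is then
bijective on every $S/I^m$, and so on $S$. By symmetry $uv$ is bijective.
Therefore $u$ is bijective, and $u^{-1}(I')=I$ because $u$ lifts $\theta$.
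\end{proof}

\section{Equations of the first infinitesimal neighborhood}\label{sec3}

We now construct the smooth algebra to which Proposition~\ref{rigid} will be
applied. The construction takes place in an ordinary polynomial ring.

\begin{parraf}\label{setup}
Let $B$ be a noetherian ring and $A$ a noetherian $J$-adic $B$-algebra such that
$A/J$ is finitely generated over $B$. Choose $a_1,\dots,a_n\in A$ that include
generators of the ideal $J$ and whose classes generate the $B$-algebra $A/J$.
Define $\pi\colon P=B[T_1,\dots,T_n]\to A$ by $\pi(T_j)=a_j$, and put
\[
\fa=\pi^{-1}(J),\qquad \fb=\pi^{-1}(J^2),\qquad\text{so that}\quad
\fa^2\subset\fb\subset\fa .
\]
We have $A=\pi(P)+J$, and consequently $J=\pi(\fa)A=\pi(\fa)+J^2$. This gives
\[
P/\fa=A/J,\qquad P/\fb=A/J^2 .
\]
The quotient $N=\fb/\fa^2$ is a finite $P/\fa$-module. By the Leibniz rule, the
gradient induces a $P/\fa$-linear map
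\[
\nabla\colon N\lto (P/\fa)^{\oplus n},\qquad
\overline{h}\longmapsto(\partial_1h,\dots,\partial_nh),
\]
where a bar denotes the class modulo $\fa^2$.

Fix a point $x\in\spf(A)$. It corresponds to a prime $\fp\supset\fa$ of $P$. Let
$k$ be its residue field, write $F(x)$ for the image in $k$ of $F\in P$, and
let $\nabla_x\colon N\otimes_P k\to k^{\oplus n}$ be the map induced by $\nabla$.
\end{parraf}

\begin{propo}\label{gradient}
In the situation of \ref{setup} the following hold.
\begin{enumerate}
\item If $A$ is $J$-smooth over $B$, then $\nabla$ has a linear left inverse. In
particular $\nabla_x$ is injective.
\item If $A$ is $J$-unramified over $B$, then $\nabla_x$ is surjective.
\end{enumerate}
\end{propo}

\begin{proof}
(1) In the ring $P/\fa^2$ the ideal $N$ has square zero, and the quotient by it
is $A/J^2$. So the projection $A\to A/J^2$ lifts to a $B$-homomorphism
$s\colon A\to P/\fa^2$. Being a lifting, $s$ sends $J$ into $\fa/\fa^2$, and
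$s(a_j)=\overline{T}_j-\eps_j$ with $\eps_j\in N$. In particular $s(J^2)=0$.
For $h\in\fb$ we have $\pi(h)\in J^2$, so \eqref{taylor} gives
\[
0=s(\pi(h))=h(\overline{T}-\eps)=\overline{h}-\sum_{j}\partial_jh\cdot\eps_j .
\]
Hence $(c_j)\mapsto\sum_j c_j\eps_j$ is a left inverse of $\nabla$.

(2) Let $c\in k^{\oplus n}$ satisfy $\sum_jc_j\,\partial_jh(x)=0$ for all
$h\in\fb$. We have to show that $c=0$. The $B$-homomorphism
\[
P\lto k[\tau]/(\tau^2),\qquad F\longmapsto F(x)+\tau\sum_jc_j\,\partial_jF(x)
\]
kills $\fb$. Through $A\to P/\fb$ it defines a lifting of $A\to k$ that sends
$a_j$ to $T_j(x)+c_j\tau$. The vector $0$ defines a lifting in the same way, and
uniqueness gives $c=0$.
\end{proof}

\begin{cor}\label{model}
After renumbering the variables, there are $h_1,\dots,h_r\in\fb$ and
$g\in P\setminus\fp$ that satisfy the hypothesis of Lemma~\ref{newton} and have
the following properties, where $C=P_g/(h_1,\dots,h_r)$.
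\begin{enumerate}
\item If $A$ is $J$-smooth, the canonical surjection
$\theta\colon C\to (P/\fb)_g$ has kernel $\fa^2C$.
\item If $A$ is $J$-unramified, then $r=n$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $h_1,\dots,h_r\in\fb$ whose gradients at $x$ form a basis of the image of
$\nabla_x$, and renumber the variables so that $\Delta(x)\ne0$. (If $r=0$, then
$\Delta=1$.) Assertion (2) follows from Proposition~\ref{gradient}(2). If $A$ is
not $J$-smooth, take $g=\Delta$. If it is, $\nabla_x$ is injective, so the $h_i$
span $N\otimes_P k$. By Nakayama's lemma they generate $N_{g'}$ for some
$g'\notin\fp$. With $g=g'\Delta$ we get
$\fb P_g=(h_1,\dots,h_r)+\fa^2P_g$, which is (1).
\end{proof}

\begin{ex}
Take $B=\QQ$, $A=\QQ[[z]]$, $J=(z)$, $a_1=e^z-1$ and $a_2=z$. Then $\pi$ is
injective, so no nonzero polynomial vanishes on this formal arc in the plane. On
the other hand $\fb=(T_1-T_2)+\fa^2$, and we may take $h_1=T_1-T_2$ and $g=1$.
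Thus $\spec(C)$ is the tangent line of the arc. It does not contain the arc, but
its completion at the origin is isomorphic to it.
\end{ex}

\section{Structure theorems}\label{sec4}

The three structure theorems of \cite{AJP1} now follow from a single
construction, which we describe first.

\begin{parraf}\label{constr}
Let $f\colon\FX\to\FY$ in $\sfn$ be smooth or unramified at $x$. Choose
noetherian affine open neighborhoods $\spf(B)$ of $f(x)$ and
$\spf(A)\subset f^{-1}(\spf(B))$ of $x$, the latter inside an open set on which
the hypothesis holds. There are ideals of definition $K\subset B$ and
$J\subset A$ such that $KA\subset J$ and $A/J$ is finitely generated over $B$.
We are thus in the situation of \ref{setup}, and $KP\subset\fa$.

Take $g$, $r$, $C$ and $\theta$ from Corollary~\ref{model}. Let
$A'=A_{\{\pi(g)\}}$ and $J'=JA'$, let $C'$ be the $KC$-adic completion of $C$,
and put
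\[
\FU=\spf(A'),\qquad \FX'=\spf(C').
\]
Then $\FU$ is an open neighborhood of $x$. By \eqref{quot} we have
$A'/J'^2=(P/\fb)_g$, so $\theta$ is a surjection
\begin{equation}\label{theta}
\theta\colon C\lto A'/J'^2\qquad\text{with}\quad\theta(\fa C)=J'/J'^2 .
\end{equation}

Let $f'$ be the composite $\FX'\to\spf(B)\subset\FY$. It is adic, and it is of
pseudo finite type because $C'/KC'=C/KC$ is finitely generated over $B$. By
Lemma~\ref{newton} and \ref{rings}, \emph{$f'$ is adic smooth}. If $f$ is
unramified at $x$, then $r=n$, and the same two references show that \emph{$f'$
is adic \'etale}.
\end{parraf}

\begin{thm}\label{unram}
If $f\colon\FX\to\FY$ in $\sfn$ is unramified at $x$, then on some open
neighborhood $\FU$ of $x$ one has $f|_\FU=f'\circ\kappa$, with
$\kappa\colon\FU\to\FX'$ a pseudo closed immersion and $f'\colon\FX'\to\FY$ adic
\'etale.
\end{thm}

\begin{proof}
We use \ref{constr}. Since $C$ is $0$-smooth, Lemma~\ref{lift} lifts $\theta$ to
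a $B$-homomorphism $u\colon C\to A'$. As $KA'\subset J'$, it extends
continuously to $C'$ and defines a $\FY$-morphism $\kappa\colon\FU\to\FX'$.
Every element of $A'$ is congruent modulo $J'^2$ to an element of $u(C)$. Taking
products of elements of $J'$, we get $J'^m\subset u(C)+J'^{m+1}$ for all
$m\ge0$. Hence all the maps $C/K^mC\to A'/J'^m$ are surjective, which means that
$\kappa$ is a pseudo closed immersion.
\end{proof}

The main theorem does not depend on the previous one.

\begin{thm}\label{main}
If $f\colon\FX\to\FY$ in $\sfn$ is smooth (\'etale) at $x$, then on some open
neighborhood $\FU$ of $x$ the morphism $f$ is a composite
\[
\FU \xto{\kappa} \FX' \xto{f'} \FY
\]
in $\sfn$, with $\kappa$ a completion morphism and $f'$ adic smooth (adic
\'etale, respectively).
\end{thm}

\begin{proof}
Take $\FU$ and $f'$ from \ref{constr}. Only $\kappa$ remains to be found. Let
$\HC$ be the $\fa C$-adic completion of $C$. Since $KP\subset\fa$, formula
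\eqref{quot} gives $C'/\fa^mC'=C/\fa^mC$ for all $m$. Therefore
\[
\spf(\HC)=\FX'_{/\FZ},\qquad\text{where }\FZ=\spf(C'/\fa C').
\]
The $B$-algebra $\HC$ is $\fa\HC$-smooth by Lemma~\ref{newton} and \ref{rings},
and $A'$ is $J'$-smooth because $f|_\FU$ is smooth. By
Corollary~\ref{model}(1) and \eqref{theta}, $\theta$ induces an isomorphism
\[
\HC/\fa^2\HC=C/\fa^2C\xto{\ \sim\ }A'/J'^2
\]
that carries $\fa\HC/\fa^2\HC$ onto $J'/J'^2$. Proposition~\ref{rigid} lifts it
to an isomorphism of topological $B$-algebras $\HC\cong A'$. So $\FU$ is
$\FY$-isomorphic to $\FX'_{/\FZ}$, and we let $\kappa$ be the composite
$\FU\cong\FX'_{/\FZ}\to\FX'$.
\end{proof}

\begin{rem}
The \'etale coordinates with which the earlier proof begins are here a
by-product. By Lemma~\ref{newton} and \ref{rings}, the functions
$T_{r+1},\dots,T_n$ define \'etale morphisms from $\FX'$ and from
$\FU\cong\spf(\HC)$ to the formal affine space $\BA^{n-r}_\FY$. The first is
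always adic, and the second is adic when $f$ is.
\end{rem}

\section{Smooth morphisms of affine formal schemes}\label{sec5}

So far the left inverse of $\nabla$ has been used at a single point. Using it on
all of $\spf(A)$ gives a global statement. For adic morphisms that statement
follows from the lifting theorems for smooth algebras of Elkik \cite{El} and
Arabia \cite{Ar}. We know of no reference for the general case.

\begin{parraf}\label{facts}
We quote two facts about ordinary schemes.
\begin{enumerate}
\item Let $\fa$ be an ideal of a ring $P$ and $N$ a finite projective
$P/\fa$-module. There are an \'etale $P$-algebra $Q$ with $Q/\fa Q=P/\fa$ and a
finite projective $Q$-module $M$ with $M/\fa M\cong N$
(\cite[Tag~07M5]{St}; see also \cite{Ar}).
\item If a closed subscheme of a smooth $B$-scheme is defined, near one of its
points $x$, by functions whose differentials at $x$ are linearly independent,
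then it is smooth over $B$ at $x$ \cite[\S2.2, Proposition~7]{BLR}.
\end{enumerate}
\end{parraf}

\begin{propo}\label{global}
Let $f\colon\spf(A)\to\spf(B)$ be a smooth morphism of noetherian affine formal
schemes, and let $K\subset B$ be an ideal of definition. Then $A$ is the
completion of a finitely generated smooth $B$-algebra $C$ with respect to an
ideal containing $KC$. Consequently $f$ itself is the composite of a completion
morphism and an adic smooth morphism.
\end{propo}

\begin{proof}
Choose an ideal of definition $J\supset KA$ and use the notation of \ref{setup}.
By Proposition~\ref{gradient}(1), $N$ is a projective $P/\fa$-module. Take $Q$
and $M$ as in \ref{facts}(1). Since $Q$ is flat over $P$, we have
$Q/\fa^2Q=P/\fa^2$, and so $\fb Q/\fa^2Q=N$. As $M$ is projective, the
surjection $M\to N$ lifts to a $Q$-linear map $\lambda\colon M\to\fb Q$. The
algebra $C_0=Q/\lambda(M)$ then satisfies $C_0/\fa^2C_0=P/\fb=A/J^2$.

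Near a point $x\in V(\fa C_0)$, the ideal $\lambda(M)$ is generated by the
images of a local basis of $M$. These images give a basis of $N\otimes_P k$, so
their differentials at $x$ are independent by the injectivity of $\nabla_x$. By
\ref{facts}(2), the closed subset of $\spec(C_0)$ where smoothness over $B$
fails does not meet $V(\fa C_0)$. Its ideal therefore contains some
$g\in1+\fa C_0$. The algebra $C=(C_0)_g$ is smooth over $B$, and we still have
$C/\fa^2C=A/J^2$, with $\fa C$ mapping onto $J/J^2$. By
Proposition~\ref{rigid}, $A$ is the $\fa C$-adic completion of $C$. The
factorization follows as in Theorem~\ref{main}.
\end{proof}

\end{document}
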